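\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\<{\langle}
\def\>{\rangle}
\def\wt{\widetilde}
\def\D{\Delta}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Collins' theorems for right orderable factors]{Collins' theorems for one-relator products of right orderable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Right orderable group, one-relator product, Magnus subgroup, stacking}
\subjclass[2020]{Primary 20F65. Secondary 20E06, 20F06, 20F60, 57M07}

\begin{abstract}
The two theorems of D.~J.~Collins on intersections of Magnus subgroups and their conjugates are known to hold in one-relator products of locally indicable groups. We prove both for right orderable factors. When the relator is a cube or a higher power we prove their stronger forms for arbitrary factors, provided that no letter of the relator has order two.
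\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $F=\ast_{\lambda\in\Lambda}G_\lambda$ be a free product of groups and let $R\in F$ be a cyclically reduced word of length at least $2$. The quotient $G=F/\<\<R\>\>$ is called a \emph{one-relator product}. For $I\subseteq\Lambda$ we put $F_I=\ast_{i\in I}G_i$ and write $M_I$ for the image of $F_I$ in $G$. If $R$ has a letter outside $F_I$, then $M_I$ is a \emph{Magnus subgroup}. This notation is fixed throughout.

When the factors are infinite cyclic, $G$ is a one-relator group, and the Freiheitssatz \cite{M} says that $F_I\to M_I$ is an isomorphism for each Magnus subgroup. Magnus subgroups are the edge groups in the hierarchy of a one-relator group, so their intersections govern the associated actions on trees (see \cite{L}). These intersections were described by Collins.

\begin{thm}[\cite{C1,C2}]\label{collins}
Let $M_I,M_J$ be Magnus subgroups of a one-relator group $G$.
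\begin{enumerate}
\item If $g\in G\setminus M_IM_J$, then $M_I\cap gM_Jg^{-1}$ is cyclic.
\item $M_I\cap M_J$ is either $M_{I\cap J}$ or the free product of $M_{I\cap J}$ with an infinite cyclic group.
\end{enumerate}
\end{thm}

Part (2) was extended to locally indicable factors by Howie \cite{H}, and part (1) by Howie and Short \cite{HS}. The case of (1) in which $I$ and $J$ are singletons is an older theorem of Brodski\u\i\ \cite{B}. The papers \cite{H,HS} also show that the cyclic groups disappear when $R$ is a proper power. In another direction, Juh\'asz \cite{J} studied $M_I\cap M_J$ under small cancellation hypotheses.

Locally indicable groups are right orderable \cite{BH}, but there are finitely generated perfect right orderable groups \cite{Be}. The Freiheitssatz for right orderable factors was proved only recently, by Chen and Lodha \cite{CL}. For such factors Gonz\'alez, Mittal and Wood \cite{GMW} have since established asphericity, a subword theorem and a spelling theorem. Our purpose is to prove the intersection theorems in this generality. In fact we need orderability only for the part of each factor that the relator sees:

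\smallskip
\begin{itemize}
\item[(O)] for each $\lambda\in\Lambda$, the letters of $R$ that belong to $G_\lambda$ generate a right orderable subgroup of $G_\lambda$.
\end{itemize}

\begin{thmA}\label{main}
Suppose that the groups $G_\lambda$ are right orderable or, more generally, that they are arbitrary and {\rm(O)} holds. Let $I,J\subseteq\Lambda$.
\begin{enumerate}
\item If $g\in G\setminus M_IM_J$, then $M_I\cap gM_Jg^{-1}$ is trivial or infinite cyclic.
\item $M_I\cap M_J$ is either $M_{I\cap J}$ or the free product of $M_{I\cap J}$ with an infinite cyclic group.
\end{enumerate}
\end{thmA}

\begin{thmA}\label{maintorsion}
Let the groups $G_\lambda$ be arbitrary, let $R=Z^m$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $m\ge2$ and {\rm(O)} holds;
\item[(b)] $m\ge3$ and no letter of $R$ has order $2$;
\item[(c)] $m=2$, no letter of $R$ has order $2$, and no product of three letters of $R^{\pm1}$ (repetitions allowed) is trivial.
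\end{enumerate}
Then, for all $I,J\subseteq\Lambda$, we have $M_I\cap M_J=M_{I\cap J}$, and $M_I\cap gM_Jg^{-1}=1$ for every $g\in G\setminus M_IM_J$.
\end{thmA}

Theorems \ref{main} and \ref{maintorsion} contain the two main theorems of \cite{HS}, as well as the results of Howie and Brodski\u\i\ quoted above. For right orderable factors, the conjugacy statement of Theorem \ref{maintorsion} with $I,J$ equal or complementary also follows from the relative hyperbolicity proved in \cite{GMW}.

Neither condition in (b) can be weakened; see Remark \ref{sharp}. Ideally one would like both theorems for all torsion-free factors. Theorem \ref{maintorsion} achieves this when $m\ge3$. For torsion-free factors with $m\le2$ we have no proof and no counterexample outside the cases stated. When $m=1$ even the Freiheitssatz is open for such factors, as far as we know; it would imply Levin's conjecture (see \cite[\S1.1]{CL}).

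The proof in \cite{HS} is an induction over infinite cyclic covers, and it also uses a right ordering of the one-relator product. Neither tool is available here, and our proof of Theorem \ref{main} is different. Apart from Bass--Serre theory, and the fact that free products of right orderable groups are right orderable \cite{DNR}, it rests on the following two results.

\begin{thm}[{\cite[Theorem F]{CL}}]\label{CLthm}
Let $P,Q$ be countable right orderable groups and let $w=p_1q_1\cdots p_nq_n$, with $n\ge1$, $p_i\in P\setminus\{1\}$ and $q_i\in Q\setminus\{1\}$. Suppose that $w$ is not a proper power in $P*Q$. Then there are an order-preserving action of $P*Q$ on $\R$ and a point $x\in\R$ such that $wx=x$ and the $2n$ points $u^{-1}x$, for $u$ a non-empty prefix of $w$, are distinct.
\end{thm}

Such an action is called a \emph{relative stacking}. We have converted the right action of \cite{CL} into a left action.

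\begin{thm}[\cite{St1}]\label{ends}
A finitely generated torsion-free group $K$ with $H^1(K,\Z K)\ne0$ is infinite cyclic or a non-trivial free product.
\end{thm}

Several of our techniques are borrowed. Counting sign changes in pictures is a method of Duncan and Howie \cite{DH1}, combined with relative stackings in \cite{CL,GMW}. The small cancellation property behind cases (b) and (c) goes back to \cite{DH2}. Lemma \ref{count} is a relative, equivariant form of the count of Louder and Wilton \cite{LW} (see also \cite{HW}), and our use of it is akin to the inertia theorem of Jaikin-Zapirain and Linton \cite{JL}. The connections of \S\ref{final} are modelled on the up-down connections of \cite{HS}.

In \S\ref{prelims} we translate the problem into the language of trees, order the axes of the conjugates of the relator, and fix conventions for pictures. Theorem \ref{maintorsion} is proved in \S\ref{torsion}. In \S\ref{plan} we outline the proof of Theorem \ref{main} and establish the basic inequality. Its consequences are drawn in \S\ref{trees}, and the proof is finished in \S\ref{final}.

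\section{Preliminaries}\label{prelims}

\subsection{Reformulation and reductions}\label{reform}

Write $R=Z^m$, where $m\ge1$ and $Z$ is cyclically reduced and not a proper power. The hypotheses of Theorem \ref{maintorsion} survive this normalisation, with (c) possibly turning into (b). Under the hypotheses of either theorem, no letter of $Z$ has order $2$. Fix $I$ and $J$, and put
$$A=F_{I\setminus J},\qquad B=F_{J\setminus I},\qquad C=F_{I\cap J},\qquad D=F_{\Lambda\setminus(I\cup J)}.$$
Any of these groups may be trivial. We have $F_I=A*C$ and $F_J=B*C$.

\begin{lem}\label{free}
In a free product $P*Q$, let $S=\<P_0,Q_0\>$, where $P_0\le P$ and $Q_0\le Q$. Then $P\cap S=P_0$, and $P\cap gSg^{-1}=1$ unless $g\in PS$.
\end{lem}

\begin{proof}
For the first claim, retract onto $P$. For the second, let $\e$ be the base edge of the Bass--Serre tree and $v$ its endpoint with stabiliser $P$. The $S$-translates of $\e$ form a subtree. A non-trivial element of $S$ fixes no edge, so it fixes no vertex outside this subtree. Thus $P\cap gSg^{-1}\ne1$ implies $g^{-1}v\in Sv$, that is, $g\in PS$.
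\end{proof}

If $Z$ is conjugate into $F_I$ or into $D$, then $G=M_I*B*M_{\Lambda\setminus(I\cup J)}$ and $M_J=\<M_{I\cap J},B\>$. Lemma \ref{free} then gives the conclusions of both theorems. The case where $Z$ is conjugate into $F_J$ is symmetric. So we assume henceforth that
\begin{equation}\label{standing}
Z\text{ is not conjugate into }F_I,\ F_J\text{ or }D.
\end{equation}

Regard $F$ as the fundamental group of a tripod of groups with trivial edge groups. The central vertex carries $C$, and it is joined to vertices carrying $A$, $B$, $D$ by edges $s$, $t$, $r$ respectively. Let $T$ be the Bass--Serre tree. Each edge of $T$ has a \emph{type} $s$, $t$ or $r$, and $F$ acts freely and transitively on the edges of each type.

By \eqref{standing}, $Z$ has an axis $L$ in $T$, and $L$ consists neither wholly of $s$-edges nor wholly of $t$-edges. A translate of $L$ is called a \emph{line}. Since no letter of $Z$ has order $2$, the word $Z$ is not conjugate to $Z^{-1}$, so no element of $F$ reflects $L$. Since $Z$ is not a proper power, the stabiliser of $L$ is therefore $\<Z\>$.

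A \emph{position} is a $\<Z\>$-orbit of edges of $L$. A closed path in a tripod crosses each edge an even number of times, so each type that occurs in $L$ has at least two positions. If $\e$ is an edge of the line $gL$, the \emph{position of $gL$ at $\e$} is the orbit of $g^{-1}\e$. For fixed $\e$ this gives a bijection between the lines through $\e$ and the positions of the same type as $\e$.

\subsection{Orderings}\label{ords}

\begin{lem}\label{order}
If {\rm(O)} holds, then there is an $F$-invariant partial order on the set of lines in which any two lines with a common edge are comparable.
\end{lem}

\begin{proof}
Let $F'$ be the subgroup generated by the letters of $Z$. It is the free product of its intersections with the $G_\lambda$, and so it is countable and right orderable.

Suppose that $L$ contains $s$-edges. Write $F'=P*Q$, where $P=F'\cap A$ and $Q=F'\cap(B*C*D)$. Then $Z=kwk^{-1}$, with $k\in F'$ and $w$ as in Theorem \ref{CLthm}. Take the action of $F'$ and the point $x$ provided by that theorem, and put $x_s=kx$, so that $Zx_s=x_s$. Let $\e$ be the base $s$-edge of $T$. The $s$-edges of $L$ are the edges $kw^ju\e$, where $j\in\Z$ and $u$ is a non-empty prefix of $w$. If $gL\ne L$ shares an $s$-edge with $L$, it follows that
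$$g=kw^juu'^{-1}w^{-j'}k^{-1}$$
for some integers $j,j'$ and distinct non-empty prefixes $u,u'$. Hence $g\in F'$. Moreover $gx_s\ne x_s$, because $u'^{-1}x\ne u^{-1}x$.

Do the same for each type occurring in $L$. Order the product of the resulting copies of $\R$ lexicographically, let $F'$ act diagonally, and let $y$ be the point whose coordinates are the chosen fixed points of $Z$. Define $gL<g'L$ to mean that $g^{-1}g'\in F'$ and $y<g^{-1}g'y$. This is well defined because $Z\in F'$ fixes $y$, and it has the required properties.
\end{proof}

Under (O) we fix such an order. Comparing the lines through an edge gives a total order on the positions of each type. For each type occurring in $L$ there are thus a \emph{top} and a \emph{bottom} position, and they are distinct.

In cases (b) and (c) of Theorem \ref{maintorsion} we order the positions differently. Let $\wt G_\lambda$ be free, with one basis element for each inverse pair of letters of $Z^{\pm1}$ in $G_\lambda$, and let $\wt F=\ast_\lambda\wt G_\lambda$. As no letter is its own inverse, $Z^{\pm1}$ lifts letter by letter to $\wt Z^{\pm1}\in\wt F$. The word $\wt Z$ is not a proper power, and it satisfies (O) and \eqref{standing}. Its positions correspond to those of $Z$, and we use the orders that Lemma \ref{order} gives for $\wt Z$.

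We put $\theta=1$ when working under (O), $\theta=1/3$ in case (b), and $\theta=1/2$ in case (c). In all cases $m\theta\ge1$, and $(2m-1)\theta>1$ if $m\ge2$.

\subsection{Pictures}

Choose based complexes with fundamental groups $A,B,C,D$, and join their base points by edges $s,t,r$ to form a complex $Y_0$ with $\pi_1(Y_0)=F$. Form $Y=Y_0\cup\a$ by attaching a $2$-cell along the closed path determined by $L/\<R\>$, so that $\pi_1(Y)=G$. This path alternately crosses one of the edges $s,t,r$ and runs round a loop in a vertex complex. Each such loop represents a cyclic subword of $R$, possibly empty.

Let $\Sigma$ be a disc or an annulus. A map $(\Sigma,\partial\Sigma)\to(Y,Y_0)$ in general position gives a \emph{picture}, as in \cite[\S2]{HS}. This consists of finitely many disjoint \emph{discs} mapping onto $\a$, together with the \emph{arcs} that make up the preimage of the midpoints of $s,t,r$ outside the discs. We ignore closed arcs and arcs with both ends on $\partial\Sigma$. Removing the open discs and cutting along the remaining arcs divides $\Sigma$ into \emph{regions}, each of which maps into $Y_0$. The ends of arcs divide the boundary of each disc into \emph{corners}.

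Each end of an arc at a disc has a position. If the two ends of an arc have the same position, then the arc joins two distinct discs that are mirror images. The boundary of a neighbourhood of their union is null-homotopic in $Y_0$, so we can \emph{cancel} the two discs by redefining the map on that neighbourhood. This does not change the class in $Y$, rel endpoints, of any path with ends on $\partial\Sigma$, since the path can be moved off the neighbourhood. A picture is \emph{reduced} if no cancellation is possible.

In a reduced picture, consider an arc with both ends on discs. We give the sign $+$ to its end in the higher position and the sign $-$ to the other end.

\begin{lem}\label{region}
Let $\D$ be a simply connected region of a reduced picture, disjoint from $\partial\Sigma$. Then either $\D$ has a corner with signs $(+,+)$ and a corner with signs $(-,-)$, or $\theta<1$ and $\D$ has at least $2/(1-\theta)$ corners.
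\end{lem}

\begin{proof}
Lift $\partial\D$ to the universal cover of $Y_0$ and project to $T$. The image lies in the star of a vertex, and each corner of $\D$ determines a line through that vertex. Lines do not backtrack, so there are at least two corners. The lines of consecutive corners share an edge, where their positions are those of the two ends of the intervening arc. They are therefore distinct. Under (O) they are comparable, and we choose a corner whose line is maximal and one whose line is minimal. These have signs $(+,+)$ and $(-,-)$.

In case (b) it remains to treat regions with two corners, and in case (c) regions with two or three corners. The labels of the corners are subwords of $R^{\pm1}$ with trivial product. By the normal form theorem and the hypothesis on the letters, this product reduces to the empty word by cancelling adjacent inverse letters. So the same relation holds in $\wt F$, and the preceding argument applies in the tree of $\wt F$.
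\end{proof}

\section{The torsion case: proof of Theorem \ref{maintorsion}}\label{torsion}

\begin{prop}\label{pictures}
Assume {\rm(O)}, or case {\rm(b)} or {\rm(c)} of Theorem \ref{maintorsion}. Suppose that $\Sigma$ carries a reduced picture with at least one disc, such that each component of $\partial\Sigma$ meets only $s$-arcs or only $t$-arcs (possibly none). Then $\chi(\Sigma)\le0$, and $\chi(\Sigma)<0$ if $m\ge2$.
\end{prop}

\begin{proof}
If an arc joins a disc to $\partial\Sigma$, give its end at the disc the sign $s$ or $t$, according to its type. Each corner $c$ now lies between two signs, and we define
$$\kappa(c)=\begin{cases}0&\text{if the signs agree,}\\ \theta&\text{if they are $+$ and $-$,}\\ 1&\text{if they are $s$ and $t$,}\\ 1/2&\text{otherwise.}\end{cases}$$
For a disc $\b$, let $\kappa(\b)$ be the sum of $\kappa(c)$ over its corners. Call a subinterval of $\partial\Sigma$ between consecutive ends of arcs a \emph{segment}. For a region $\D$, let $b(\D)$ be the number of its segments, and put
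$$\omega(\D)=b(\D)+\sum_{c\subset\partial\D}(1-\kappa(c)).$$
If there are $n$ discs and $a$ arcs, then $\chi(\Sigma)=n-a+\sum_\D\chi(\D)$, and the total number of corners and segments is $2a$. Hence
\begin{equation}\label{GB}
2\chi(\Sigma)=\sum_\b\bigl(2-\kappa(\b)\bigr)+\sum_\D\bigl(2\chi(\D)-\omega(\D)\bigr).
\end{equation}

\smallskip\noindent\emph{Regions.} We claim that $\omega(\D)\ge2\chi(\D)$. As $\omega(\D)\ge0$, we may assume that $\D$ is simply connected. The claim is clear if $b(\D)\ge2$, and it follows from Lemma \ref{region} if $b(\D)=0$. If $b(\D)=1$, the arcs at the two ends of the segment have the same type. So $\D$ has either a single corner, with $\kappa=0$, or two corners with $\kappa=1/2$ among its corners. Again $\omega(\D)\ge2$.

\smallskip\noindent\emph{Discs.} A \emph{run} at $\b$ is a maximal sequence of consecutive ends that all have sign $s$ or all have sign $t$. By \eqref{standing}, a run is shorter than one period $Z$ of $R$. If $\b$ has $k$ runs and $q$ corners with signs $+$ and $-$, then
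$$\kappa(\b)=k+\theta q.$$
Call an end \emph{$x$-extreme} if it is in the top or bottom position of type $x$. For each type $x$ occurring in $L$ there are $2m$ such ends at $\b$, alternately top and bottom. Those outside the runs have sign $+$ and $-$ respectively.

If $k=0$, then $q\ge2m$ and $\kappa(\b)\ge2m\theta\ge2$. If $k=1$, choose a type $x$ occurring in $L$ and different from that of the run. Then $q\ge2m-1$, so $\kappa(\b)\ge2$, strictly if $m\ge2$. If $k\ge3$, then $\kappa(\b)>2$.

If $k=2$, then $\kappa(\b)\ge2$, and we show that $q>0$ when $m\ge2$. Suppose that $q=0$. Then each of the two gaps between the runs contains at most one $x$-extreme end, for each $x$. Thus the runs contain at least $2m-2\ge2$ extreme ends of each type occurring in $L$. Hence there is one $s$-run and one $t$-run, and the $t$-run contains both a top and a bottom end. Shift the $t$-run round $\b$ by one period. The resulting sequence of ends of $t$-arcs is disjoint from both runs, so it lies in a gap. It contains a top and a bottom end, which is a contradiction.

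\smallskip
All terms of \eqref{GB} are thus non-positive. Let $m\ge2$. If some disc has a run, its term is negative. Suppose that no disc has a run. If $\theta=1$, every disc has $\kappa(\b)\ge4$. If $\theta<1$, a region containing a component of $\partial\Sigma$ is not simply connected and has a corner $c$ with $\kappa(c)<1$, so its term is negative.
\end{proof}

Taking $\Sigma$ to be a disc recovers the Freiheitssatz of \cite{CL} in the form that we shall need.

\begin{cor}\label{frei}
Under {\rm(O)} and \eqref{standing}, the groups $F_I$, $F_J$ and $D$ embed in $G$.\qed
\end{cor}

\begin{proof}[Proof of Theorem \ref{maintorsion}]
Suppose that $u\in F_I$ and $v\in F_J$ have the same image in $G$. There is a map of a rectangle to $Y$ whose top side spells $u$ and crosses only the edge $s$, whose bottom side spells $v$ and crosses only the edge $t$, and whose vertical sides are constant. Reduce the picture, and then identify the vertical sides. No arc meets these sides, so we obtain a reduced picture on an annulus. By Proposition \ref{pictures} it has no discs. Hence $u=v$ in $F$, and this element lies in $F_I\cap F_J=C$. Thus $M_I\cap M_J=M_{I\cap J}$.

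Now suppose that $M_I\cap gM_Jg^{-1}\ne1$. Choose non-trivial $u\in F_I$ and $v\in F_J$ with $u=gvg^{-1}$ in $G$. This equation gives a map of an annulus to $Y$, with boundary loops $u$ and $v$ as before, in which a path joining the two base points represents $g$. After reduction there are no discs, by Proposition \ref{pictures}. So $u=\wt gv\wt g^{-1}$ in $F$ for some preimage $\wt g$ of $g$. By Lemma \ref{free} we have $\wt g\in F_IF_J$, and so $g\in M_IM_J$.
\end{proof}

\begin{rmk}\label{sharp}
The conclusion of Theorem \ref{maintorsion} fails for $\<a,b\mid a^2,b^2,(ab)^m\>$ for every $m\ge2$. If $m$ is even, the central element $(ab)^{m/2}$ lies outside $\<a\>$ and normalises it. If $m$ is odd, then $\<a\>=g\<b\>g^{-1}$ for some $g$, and $g\notin\<a\>\<b\>$ because $\<a\>\ne\<b\>$. The last argument also applies to the alternating group $\<a,b\mid a^3,b^3,(ab)^2\>$, so (b) does not extend to $m=2$. Theorem \ref{main} likewise needs some hypothesis: in the finite group $\<a,b,c\mid a^2,b^3,c^5,abc\>$ the subgroups $\<a,c\>$ and $\<b,c\>$ are both the whole group.
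\end{rmk}

\section{Plan of the proof of Theorem \ref{main}, and first steps}\label{plan}

In view of Theorem \ref{maintorsion}(a), we assume from now on that (O) holds and $R=Z$.

We shall construct a simply connected $2$-complex $X$ on which $G$ acts, so that $M_I$ and $gM_Jg^{-1}$ are the stabilisers of trees $U$ and $V$ in $X$. Each $2$-cell has one distinguished edge of each type occurring in $L$, called a top edge. We show that all the top edges of some $2$-cell lie in any given cycle, and also in any two disjoint trees that are preserved by a non-cyclic group. The $2$-cells whose top edges lie in $U\cup V$ form at most one orbit under $H=M_I\cap gM_Jg^{-1}$. Cutting $U$ at their top edges then splits $H$ as a free product, whose factors we can identify.

\subsection{The complex $X$}

Let $N=\<\<Z\>\>$. By Corollary \ref{frei}, $N$ acts freely on $T$. The $1$-skeleton of $X$ is $N\backslash T$. For each $N$-orbit of lines, represented by $gL$ say, attach a $2$-cell along the closed path $\<gZg^{-1}\>\backslash gL$. Then $X$ is simply connected. The group $G$ acts on $X$, freely on the edges and freely and transitively on the $2$-cells.

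A \emph{side} of a $2$-cell is an occurrence of an edge in its boundary, and a \emph{corner} lies between two consecutive sides. Each side has a position. The \emph{top edges} of a $2$-cell are the edges under its sides in top position.

The sides at an edge of $X$ correspond to the lines through a lift of that edge to $T$, and are totally ordered by position. In the same way the corners at a vertex correspond to the lines through a lift of that vertex, and are partially ordered by Lemma \ref{order}. If two corners at a vertex have sides on the same edge, then they are ordered in the same way as those sides.

\subsection{Folding}

Let $K\le G$. By a \emph{$K$-complex} we mean a connected $2$-complex $W$ with a cocompact cellular $K$-action and an equivariant combinatorial map $W\to X$. Then $K$ acts freely on the edges and $2$-cells of $W$. Positions and top edges are pulled back from $X$. We call $W$ \emph{folded} if the map is locally injective on the $1$-skeleton and distinct sides at any edge have distinct images. The next lemma is an equivariant version of Stallings' folding process \cite{St2}.

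\begin{lem}\label{fold}
Let $W_1$ be a $K$-complex whose fundamental group is normally generated by the $K$-translates of finitely many loops. Then the map $W_1\to X$ factors equivariantly through a simply connected folded $K$-complex $W$.
\end{lem}

\begin{proof}
Let $\gamma$ be one of the given loops. Its image in $X$ is freely equal to a product of conjugates of boundaries of $2$-cells. Attach to $W_1$, at the base point of $\gamma$, a wedge of $2$-cells on stalks that realises this product, and attach a free orbit of copies of the wedge equivariantly. Do this for each $\gamma$. The fundamental group is unchanged.

If two distinct edges have a common endpoint and the same image in $X$, they lie in different orbits. Identify them, and do likewise with their translates. This is surjective on fundamental groups, because identified vertices are joined by paths that become null-homotopic. The number of orbits of edges drops, so after finitely many steps the $1$-skeleton maps locally injectively. Each $\gamma$ is then freely equal to the boundary path of its wedge, and hence the complex is simply connected.

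If two sides at an edge now have the same image, their $2$-cells have the same image and the same attaching path. Identifying all such pairs of $2$-cells gives $W$.
\end{proof}

\subsection{The basic inequality}

\begin{lem}\label{count}
Let $W$ be a folded $K$-complex and $W_0$ a non-empty $K$-invariant subgraph. Let $n$, $n_0$, $e$, $v$ be the numbers of $K$-orbits of, respectively,
\begin{itemize}
\item $2$-cells;
\item $2$-cells all of whose top edges lie in $W_0$;
\item edges outside $W_0$;
\item vertices outside $W_0$ with trivial stabiliser.
\end{itemize}
Then $n-n_0\le e-v$.
\end{lem}

\begin{proof}
Suppose that a $2$-cell $\mu$ has no edge in $W_0$, and has an edge $\e$ that carries no other side. Remove the orbits of $\mu$ and $\e$. The rest of $\partial\mu$ contains no translate of $\e$, since $K$ acts freely on $2$-cells, so the complex remains connected. Both $n$ and $e$ drop by one, while $n_0$ and $v$ are unchanged. By induction we may assume that there is no such $\mu$.

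At each edge outside $W_0$ that carries a side, \emph{mark} the highest side. Mark a corner if both its sides are marked. No $2$-cell has all its sides marked. Indeed, such a cell would have no edge in $W_0$, and a marked side in bottom position is the only side at its edge. Thus each $2$-cell has at least as many marked sides as marked corners. If it has a top edge outside $W_0$, then it has a marked side, and so it has more marked sides than marked corners.

Let $e'$ and $v'$ be the contributions to $e$ and $v$ of the edges and vertices that lie on $2$-cells. There are $e'$ orbits of marked sides. A vertex contributing to $v'$ has only finitely many corners, since its stabiliser is trivial. A corner there whose image in $X$ is maximal is marked. So there are at least $v'$ orbits of marked corners, and summing over the orbits of $2$-cells gives $n-n_0\le e'-v'$.

Finally, assign to each of the other $v-v'$ orbits of vertices the orbit of the first edge of a shortest path to $W_0$. That edge lies outside $W_0$ and on no $2$-cell. The vertex is recovered as its endpoint farther from $W_0$, so the assignment is injective. Hence $v-v'\le e-e'$.
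\end{proof}

\section{Cycles and pairs of trees}\label{trees}

\begin{prop}\label{cycle}
Every embedded cycle in the $1$-skeleton of $X$ contains all the top edges of some $2$-cell.
\end{prop}

\begin{proof}
Apply Lemma \ref{fold} to the cycle, with $K=1$. The cycle embeds in $W$ because it embeds in $X$; call its image $W_0$. As $W$ is simply connected, Lemma \ref{count} gives $1\le\chi(W)=v-e+n\le n_0$.
\end{proof}

For right orderable factors, the next lemma is a form of the asphericity theorem of \cite{GMW}. We include the short proof under (O).

\begin{lem}\label{acyclic}
$H_2(X)=0$.
\end{lem}

\begin{proof}
Any $2$-cycle is supported on a finite connected subcomplex $W_1$. Apply Lemma \ref{fold} with $K=1$, and take $W_0$ to be a vertex of $W$. Then $n_0=0$, so $\chi(W)=1+v-e+n\le1$. Therefore $H_2(W)=0$, and the inclusion $W_1\to X$ is zero on $H_2$.
\end{proof}

\begin{prop}\label{twotrees}
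Let $U_0,V_0$ be disjoint non-empty trees in the $1$-skeleton of $X$, each invariant under a subgroup $K\le G$. Then $K$ is torsion-free. If $K$ is not cyclic, then $U_0\cup V_0$ contains all the top edges of some $2$-cell.
\end{prop}

\begin{proof}
\emph{Step 1: $K$ is torsion-free.} The cellular chain groups $C_1=C_1(X,U_0\cup V_0)$ and $C_2=C_2(X)$ are free $\Z K$-modules. For $c\in C_1$, let $\phi(c)$ be the sum of the coefficients of $\partial c$ at the vertices of $V_0$. The function $\phi$ is $K$-invariant. Let $E\le C_1$ be the module of relative cycles. Since $H_1(X)=H_2(X)=0$ and $U_0,V_0$ are disjoint trees, there is an exact sequence of $\Z K$-modules
$$0\longrightarrow C_2\longrightarrow E\overset{\phi}{\longrightarrow}\Z\longrightarrow0.$$
Let $\xi\in H^1(K,C_2)$ be its class, and let $1\ne k\in K$. If $k$ has infinite order, it fixes no non-zero element of $C_1$. If $k$ has finite order, that order divides $\phi(c)$ for every $c\in C_1$ fixed by $k$. In either case the sequence does not split over $\<k\>$, so $\xi$ restricts non-trivially to $\<k\>$. A finite group has trivial first cohomology with free coefficients, so $k$ has infinite order.

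\smallskip\noindent
\emph{Step 2: if $K$ is not cyclic, it contains a free group of rank $2$.} Suppose first that $K$ is locally cyclic, and take $1\ne k\in K$. The restriction of $\xi$ is a non-zero $K$-invariant element of
$$H^1(\<k\>,C_2)\cong C_2/(k-1)C_2,$$
which is a free $\Z[K/\<k\>]$-module. So $K/\<k\>$ is finite, whence $K$ is finitely generated and therefore cyclic.

Thus $K$ has a finitely generated non-cyclic subgroup $K'$. We have $H^1(K',C_2)\ne0$, and so $H^1(K',\Z K')\ne0$. By Theorem \ref{ends}, $K'$ is a free product of two non-trivial torsion-free groups. It therefore contains a free group of rank $2$.

\smallskip\noindent
\emph{Step 3.} We may now assume that $K$ is free with basis $k_1,k_2$. Passing to invariant subtrees, we may also assume that $K$ acts cocompactly on $U_0$ and $V_0$. Choose an edge path $P$ in $X$ from $U_0$ to $V_0$. Form a $K$-complex $W_1$ from $U_0\sqcup V_0$ by attaching, for each $k\in K$, a new copy of $kP$ by its two endpoints. The copies of $P$ and $k_iP$, together with paths in the two trees, form a loop $\gamma_i$. The translates of $\gamma_1$ and $\gamma_2$ normally generate $\pi_1(W_1)$.

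Let $W$ be given by Lemma \ref{fold}. The graph $U_0\sqcup V_0$ embeds in $W$, because it embeds in $X$; call its image $W_0$. Define $n,n_0,e,v$ as in Lemma \ref{count}, and let $p$ be the number of orbits of vertices outside $W_0$ with non-trivial stabiliser.

Collapse each of the two trees in $W$ to a point. The result is simply connected, and $K$ acts freely on its edges and $2$-cells. The quotient of its $1$-skeleton is a graph of groups with $e$ edges and $2+v+p$ vertices. The fundamental group of this graph of groups is
$$K*K*K_1*\cdots*K_p*\Phi,$$
where the $K_i$ are non-trivial subgroups of $K$ and $\Phi$ is free of rank $e-v-p-1$. The group $K$ is obtained from it by adding $n$ relations. Each $K_i$ is free, so it has positive first Betti number. Comparing first Betti numbers and using Lemma \ref{count}, we obtain
$$2\ \ge\ 4+p+(e-v-p-1)-n\ =\ 3+e-v-n\ \ge\ 3-n_0.$$
Hence $n_0\ge1$. The image in $X$ of a $2$-cell counted by $n_0$ is as required.
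\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{final}

By Corollary \ref{frei}, each component of the union of the $s$-edges of $X$ is a tree, which we call an \emph{$s$-tree}. We define \emph{$t$-trees} likewise. Let $c$ be the base vertex of $X$, whose stabiliser is $M_{I\cap J}$. Let $U$ be the $s$-tree through $c$ and $V$ the $t$-tree through $gc$. Their stabilisers are $M_I$ and $gM_Jg^{-1}$. Put
$$H=M_I\cap gM_Jg^{-1}.$$
The set $U\cap V$ is $M_Ic\cap gM_Jc$. It is empty in part (1) of the theorem, where $g\notin M_IM_J$. In part (2), where $g=1$, it is the orbit $Hc$.

\subsection{Connections}

Call a $2$-cell a \emph{connection} if all its top edges lie in $U\cup V$. Suppose first that there is none. In part (1), Proposition \ref{twotrees} shows that $H$ is trivial or infinite cyclic. In part (2), Proposition \ref{cycle} shows that $U\cup V$ contains no cycle. Then $U\cap V=\{c\}$, and so $H=M_{I\cap J}$.

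We may thus assume that there is a connection $\mu$. Then $L$ has no $r$-edges, so by \eqref{standing} it has both $s$-edges and $t$-edges. Let $\sigma\subset U$ and $\tau\subset V$ be the two top edges of $\mu$. Every $2$-cell is $x\mu$ for some $x\in G$, and the top edges of $x\mu$ lie in $xU$ and $xV$. It follows that $x\mu$ is a connection if and only if $x\in H$.

Remove from $U$ the open edges in the orbit $H\sigma$, and call the components of what remains \emph{pieces}. By construction,
\begin{equation}\label{nopair}
\text{for a piece $U'$, no $2$-cell has both its top edges in $U'\cup V$.}
\end{equation}
Proposition \ref{twotrees} now shows that
\begin{equation}\label{cyclicpiece}
\begin{gathered}
\text{the stabiliser in $H$ of a piece disjoint from $V$}\\
\text{is trivial or infinite cyclic.}
\end{gathered}
\end{equation}

Collapsing each piece to a point gives a tree on which $H$ acts, freely and transitively on the edges. There are one or two orbits of vertices. So if $U_1$ is any piece and $H_1$ is its stabiliser in $H$, then
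\begin{equation}\label{split}
H=H_1*\Z\qquad\text{or}\qquad H=H_1*H_2,
\end{equation}
where in the second case $H_2$ is the stabiliser of a piece $U_2$ outside the orbit of $U_1$.

\subsection{Proof of part (2)}

Let $U_1$ be the piece containing $c$. By \eqref{nopair} and Proposition \ref{cycle}, the graph $U_1\cup V$ contains no cycle. Hence $U_1\cap V=\{c\}$, and so $H_1=M_{I\cap J}$. Since $U\cap V=Hc$, every piece outside the orbit of $U_1$ is disjoint from $V$. The result follows from \eqref{cyclicpiece} and \eqref{split}.

\subsection{Proof of part (1)}

Now $U\cap V=\emptyset$, so \eqref{cyclicpiece} applies to every piece. By \eqref{split}, it suffices to find a piece with trivial stabiliser.

Let $\Gamma$ be the graph whose vertices are the $s$-trees and the $t$-trees, two distinct trees being adjacent if they meet. The boundary of $\mu$ shows that $U$ and $V$ lie in one component of $\Gamma$. Let
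$$U=T_0,\ T_1,\ \dots,\ T_\ell=V$$
be a geodesic in $\Gamma$, so that $\ell>1$. Since $G$ acts on $\Gamma$, the trees containing the two top edges of \emph{any} $2$-cell are at distance exactly $\ell$.

Choose a shortest path $P$ from $U$ to $V$ in $T_1\cup\dots\cup T_{\ell-1}$. It is embedded, it has at least one edge, and none of its edges lies in $U\cup V$. Let $U_1$ be the piece containing its initial vertex. We claim that
\begin{equation}\label{nopairP}
\text{no $2$-cell has both its top edges in $U_1\cup P\cup V$.}
\end{equation}
Indeed, the trees containing two such edges would be among $T_0,\dots,T_\ell$ and at distance $\ell$, so they would be $U$ and $V$. The two edges would then lie in $U_1\cup V$, contrary to \eqref{nopair}.

Suppose that the stabiliser $H_1$ of $U_1$ is non-trivial, and hence infinite. The action of $G$ on edges is free. So for all but finitely many $h\in H_1$, the paths $P$ and $hP$ have no common edge, and no $2$-cell has one top edge in $P$ and the other in $hP$. Fix such an $h$.

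Both $P$ and $hP$ join $U_1$ to $V$, so the graph $U_1\cup P\cup hP\cup V$ contains an embedded cycle. By Proposition \ref{cycle}, it contains both top edges of some $2$-cell. By the choice of $h$, these edges lie either both in $U_1\cup P\cup V$ or both in
$$U_1\cup hP\cup V=h(U_1\cup P\cup V).$$
Either possibility contradicts \eqref{nopairP}. Thus $H_1=1$, and Theorem \ref{main} is proved.\hfill$\square$

\end{document}
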